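\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\odd}{odd}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Mutation and the odd cohomology of quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We call an algebra even if the quiver Grassmannians of all its modules have torsion-free integral cohomology concentrated in even degrees. We prove that, for Jacobian algebras, this property is invariant under mutation of quivers with potential. As a consequence, a connected cluster-tilted algebra is even if and only if it is of Dynkin or affine type. We give applications to the modules associated with curves on triangulated surfaces.
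\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quiver Grassmannians and parity}

Let $M$ be a finite-dimensional complex representation of a quiver. Its subrepresentations of dimension vector $\mathbf{e}$ form a projective variety $\Gr_{\mathbf{e}}(M)$, called a \emph{quiver Grassmannian}. By the work of Caldero and Chapoton~\cite{CC} and of Derksen, Weyman, and Zelevinsky~\cite{DWZ2}, the Euler characteristics of these varieties are the coefficients in the Laurent expansions of cluster variables. An Euler characteristic is an alternating sum. To read such a coefficient as the dimension of the cohomology, one must know that there are no classes of odd degree. This leads to the following notion.

\begin{definition}
A complex projective variety is \emph{even} if its integral cohomology is torsion-free and vanishes in odd degrees. An algebra given by a quiver with relations is \emph{even} if $\Gr_{\mathbf{e}}(M)$ is even for every finite-dimensional module $M$ and every~$\mathbf{e}$.
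\end{definition}

Evenness is a strong restriction, since every projective variety is a quiver Grassmannian~\cite{Reineke}, and indeed occurs for any given wild acyclic quiver~\cite{Ringel}. The main positive results concern path algebras. Cerulli Irelli, Esposito, Franzen, and Reineke~\cite{CEFR} proved that $\Gr_{\mathbf{e}}(M)$ is even when $M$ is a rigid representation of a quiver without relations. They also constructed cell decompositions for all representations of Dynkin quivers and for a class of representations of affine quivers which contains the indecomposable ones.

In the theory of cluster algebras, path algebras account only for the acyclic seeds. A general seed is described by the Jacobian algebra $J(Q,W)$ of a quiver with potential~\cite{DWZ1}, and here even the modules corresponding to cluster monomials can have singular and reducible Grassmannians. For example, let $Q$ be an oriented triangle, $W$ its cycle, and $M=J(Q,W)$. Then $\Gr_{(1,1,1)}(M)$ consists of three lines through a point. Arguments which depend on smoothness are therefore unavailable.

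In this paper, we determine which \emph{cluster-tilted algebras} are even. These are the Jacobian algebras obtained by a sequence of mutations from an acyclic quiver $\Delta$ with zero potential~\cite{BMR,BIRS}, and $\Delta$ is called their type.

\begin{theorem}
\label{thm:introtilted}
Let $A$ be a cluster-tilted algebra over $\CC$ whose type is a connected acyclic quiver~$\Delta$. Then $A$ is even if and only if $\Delta$ is a Dynkin or affine quiver.
\end{theorem}

Thus, in finite and affine type and with respect to any initial seed, each coefficient of the $F$-polynomial of any module is the rank of the total cohomology of the corresponding Grassmannian. In particular, it is positive exactly when this Grassmannian is nonempty. The module need not be rigid or indecomposable. Evenness passes to quotient algebras, so by~\cite{ABS} the same conclusion holds for tilted algebras of Dynkin or affine type.

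\subsection{The main construction}

Theorem~\ref{thm:introtilted} comes from a comparison which is valid for arbitrary quivers with potential. We write $\Gr(M)$ for the disjoint union of the varieties $\Gr_{\mathbf{e}}(M)$ and $S_k$ for the simple module at a vertex~$k$.

\begin{theorem}
\label{thm:intromutation}
Let $(Q,W)$ be a quiver with potential without loops or 2-cycles, and let $(Q',W')$ be its mutation at~$k$. Let $M$ be a finite-dimensional $J(Q,W)$-module and $M'$ the mutated module over $J(Q',W')$. Then there is an integer $b\geq0$ such that, for every field~$\FF$,
\[
\dim H^{\mathrm{odd}}(\Gr(M),\FF)\leq\dim H^{\mathrm{odd}}(\Gr(M'\oplus S_k^{\oplus b}),\FF).
\]
In particular, if $Q'$ also has no 2-cycles, then $J(Q,W)$ is even if and only if $J(Q',W')$ is even.
\end{theorem}

Let us indicate the idea of the proof. As observed in~\cite{DWZ2}, forgetting the subspace at $k$ maps $\Gr(M)$ and $\Gr(M')$ to one and the same variety~$B$. Each fiber is the set of subspaces lying between a lower bound and an upper bound. The dimensions of both bounds jump along~$B$. This is harmless for Euler characteristics, which can be added up over strata, but it prevents a direct comparison of cohomology groups.

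We enlarge both families by adding vector bundles on $B$, choose Hermitian metrics, and rotate the bounds of one family into those of the other. The rotation is not algebraic, and it exchanges the roles of the upper and lower bounds. Over each point of $B$, however, the dimensions of the bounds stay constant during the rotation, and this suffices to identify the cohomology of the two enlarged families. One of them is $\Gr(M'\oplus S_k^{\oplus b})$. The other has a circle action whose fixed locus contains $\Gr(M)$ as a union of components, and the inequality follows by localization.

\subsection{Triangulated surfaces}

Let $T$ be an ideal triangulation of a compact oriented surface with marked points, all on the boundary. It determines a quiver with potential $(Q(T),W(T))$~\cite{FST,Labardini}. The indecomposable modules over the Jacobian algebra are string and band modules, associated with open and closed curves on the surface~\cite{ABCP}. More generally, a union $c$ of disjoint simple closed curves, equipped with a local system $\mathcal{L}$, defines a module $M_T(c,\mathcal{L})$ which we describe in Section~\ref{sec:surfaces}.

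\begin{theorem}
\label{thm:introsurfaces}
Evenness of $J(Q(T),W(T))$ depends only on the marked surface and not on~$T$. Moreover, we have the following.
\begin{enumerate}
\item If the surface is a disk or an annulus, then $J(Q(T),W(T))$ is even.
\item On any surface, if $c$ cuts at most two of the three corners of each triangle of~$T$, then all quiver Grassmannians of $M_T(c,\mathcal{L})$ are even.
\end{enumerate}
\end{theorem}

The hypothesis of part~2 holds, for instance, if $c$ can be oriented so that it crosses each arc of $T$ in only one direction.

\subsection{Relation to earlier work}

Besides~\cite{CEFR}, the closest results that we know are the cell decompositions of Cerulli Irelli and Esposito for the Kronecker quiver~\cite{CE}, of Lorscheid and Weist in type $\widetilde{D}_n$~\cite{LW}, and of P\"utz for oriented cycles~\cite{Putz}. All of these concern quivers without relations.

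Theorem~\ref{thm:intromutation} adds summands to a module. To apply it, we therefore need the hereditary case for all representations, and we include a proof of this case in Section~\ref{sec:tilted}. It uses the reflection functors of~\cite{BGP}, the defect of~\cite{DR}, and an identity for odd Betti numbers (Proposition~\ref{prop:sink}). This identity has the same form as the mutation rule for $F$-polynomials in~\cite{DWZ2}, and it is similar to Jiang's formula for the Chow groups of Quot schemes~\cite{Jiang}. The rotation we use is modeled on the familiar one from topological $K$-theory.

\subsection{Further directions}

\subsubsection{Arbitrary surfaces}

We have not been able to decide whether $J(Q(T),W(T))$ is even for every surface. Theorem~\ref{thm:introsurfaces} is only a partial result on this question. It reduces the question to a single triangulation, but in general no triangulation has an acyclic quiver.

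\subsubsection{Cell decompositions}

Our method is topological and does not produce a decomposition into affine spaces. We do not know whether all the Grassmannians in Theorem~\ref{thm:introtilted} of Dynkin or affine type have one.

\subsection{Structure of the paper}

Section~\ref{sec:families} contains the topological tools, including the rotation argument. In Section~\ref{sec:mutation}, we apply them to mutations and prove Theorem~\ref{thm:intromutation}. In Section~\ref{sec:tilted}, we treat Dynkin and affine quivers and deduce Theorem~\ref{thm:introtilted}. Theorem~\ref{thm:introsurfaces} is proved in Section~\ref{sec:surfaces}.

\section{Families of Grassmannians}
\label{sec:families}

\subsection{Odd cohomology}

Varieties are defined over $\CC$, may be reducible or empty, and carry the analytic topology. The rank of a vector bundle may vary from one connected component to another. We fix a field $\FF$ and use sheaf cohomology with coefficients in~$\FF$. For varieties, this agrees with singular cohomology.

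\begin{definition}
For a projective variety $X$, we put $\odd(X)=\sum_i\dim H^{2i+1}(X,\FF)$.
\end{definition}

By the universal coefficient theorem, $X$ is even if and only if $\odd(X)=0$ for every choice of~$\FF$. We will use two standard estimates.

\begin{lemma}
\label{lem:localization}
Suppose $\CC^*$ acts on a projective variety $X$, freely outside the fixed locus~$Y$. Then $\odd(Y)\leq\odd(X)$.
\end{lemma}

\begin{proof}
Consider equivariant cohomology for the circle $S^1\subset\CC^*$. Since the action on $X\setminus Y$ is free, $H^n_{S^1}(X,Y)$ is the compactly supported cohomology of $(X\setminus Y)/S^1$, which vanishes for large~$n$. Hence for large odd $n$, we have
\[
\dim H^n_{S^1}(X)=\dim H^n_{S^1}(Y)=\odd(Y).
\]
The spectral sequence from $H^*(BS^1)\otimes H^*(X)$ bounds the left hand side by $\odd(X)$.
\end{proof}

\begin{lemma}
\label{lem:filtration}
Suppose a projective variety $X$ has a finite filtration by closed subvarieties whose successive differences are vector bundles over projective varieties~$Y_j$. Then $\odd(X)\leq\sum_j\odd(Y_j)$.
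\end{lemma}

\begin{proof}
By the Thom isomorphism, the compactly supported cohomology of the $j$th difference is $H^*(Y_j)$ with an even shift of degree on each component. Now apply the long exact sequences in compactly supported cohomology.
\end{proof}

\subsection{Rotating a family}

Let $B$ be a compact Hausdorff space. By a map of vector bundles on $B$, we mean a continuous map which is linear on each fiber. Its rank need not be locally constant.

\begin{definition}
Let $U$ be a Hermitian vector bundle on~$B$. An \emph{orthogonal pair} in $U$ consists of two bundle maps $\lambda:A\rightarrow U$ and $\mu:C\rightarrow U$ such that $\im\lambda_x\perp\im\mu_x$ for all $x\in B$. Given such a pair, we set
\[
G_d(\lambda,\mu;U)=\{(x,P):x\in B,\ \im\lambda_x\subseteq P\subseteq(\im\mu_x)^\perp,\ \dim P=d\}.
\]
\end{definition}

This is a closed subset of the Grassmann bundle of $U$, and hence it is compact. The next result says that, once $U$ has been enlarged, its cohomology depends only on the kernels of $\lambda$ and~$\mu$.

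\begin{proposition}
\label{prop:rotation}
Let $\lambda:A\rightarrow V$, $\mu:C\rightarrow V$ and $\lambda':A\rightarrow V'$, $\mu':C\rightarrow V'$ be orthogonal pairs such that
\[
\ker\lambda_x=\ker\lambda'_x,\qquad\ker\mu_x=\ker\mu'_x
\]
for all $x\in B$. Let $V''$ be any Hermitian bundle, and regard both pairs as pairs in the orthogonal sum $U=V\oplus V'\oplus V''$. Then for every $d$ there is an isomorphism of graded vector spaces
\[
H^*(G_d(\lambda,\mu;U))\cong H^*(G_d(\lambda',\mu';U)).
\]
\end{proposition}

\begin{proof}
For $t\in I=[0,\pi/2]$, define maps to $U$ by
\[
\lambda^t=(\cos t\cdot\lambda,\ \sin t\cdot\lambda',\ 0),\qquad\mu^t=(\cos t\cdot\mu,\ \sin t\cdot\mu',\ 0).
\]
We have $\langle\lambda^ta,\mu^tc\rangle=\cos^2t\,\langle\lambda a,\mu c\rangle+\sin^2t\,\langle\lambda'a,\mu'c\rangle=0$, so these maps form an orthogonal pair over $B\times I$. Let $\mathcal{G}$ be the associated compact space of $d$-dimensional subspaces, and let $\mathcal{G}^t\subseteq\mathcal{G}$ be the part lying over $B\times\{t\}$. It suffices to show that each restriction $H^*(\mathcal{G})\rightarrow H^*(\mathcal{G}^t)$ is an isomorphism.

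Write $\pi:\mathcal{G}\rightarrow B$ and $\pi^t:\mathcal{G}^t\rightarrow B$ for the projections, and fix $x\in B$. By hypothesis, the kernels of $\lambda^t_x$ and $\mu^t_x$ do not depend on~$t$. Their images therefore form subbundles of the trivial bundle $I\times U_x$. It follows that $\pi^{-1}(x)$ is either empty or a Grassmann bundle over $I$, associated with the vector bundle $(\im\mu^t_x)^\perp/\im\lambda^t_x$. In either case, the inclusion $(\pi^t)^{-1}(x)\subseteq\pi^{-1}(x)$ is a homotopy equivalence.

The maps $\pi$ and $\pi^t$ are proper. By proper base change, the restriction morphism $R\pi_*\FF\rightarrow R\pi^t_*\FF$ is an isomorphism on every stalk. Taking hypercohomology over $B$ gives the result.
\end{proof}

\section{Mutation of representations}
\label{sec:mutation}

\subsection{Adjacent representations}

Let $M$ be a representation of a quiver $Q$, and let $k$ be a vertex at which there is no loop. We write $s(a)$ and $t(a)$ for the source and target of an arrow, and we put
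\[
M_\inn=\bigoplus_{t(a)=k}M_{s(a)},\qquad M_\out=\bigoplus_{s(a)=k}M_{t(a)}.
\]
The arrows at $k$ assemble into maps $\alpha:M_\inn\rightarrow M_k$ and $\beta:M_k\rightarrow M_\out$. A collection $N=(N_i)_{i\neq k}$ of subspaces $N_i\subseteq M_i$ determines subspaces $N_\inn\subseteq M_\inn$ and $N_\out\subseteq M_\out$ in the same way.

\begin{definition}
We write $B(M)$ for the projective variety of collections $N$ which are preserved by the arrows not incident to $k$ and satisfy $\beta\alpha(N_\inn)\subseteq N_\out$. If $E$ is an algebraic vector bundle on $B(M)$, we write $X(M,E)$ for the projective variety of pairs $(N,P)$, where $N\in B(M)$ and $P$ is a subspace of $M_k\oplus E_N$ with
\[
\alpha(N_\inn)\subseteq P\subseteq\beta^{-1}(N_\out)\oplus E_N.
\]
\end{definition}

The spaces $N_\inn$ and $N_\out$ are the fibers of vector bundles on $B(M)$, which we denote by the same symbols. For the trivial bundle of rank $b\geq0$, we have
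\[
X(M,\CC^b)=\Gr(M\oplus S_k^{\oplus b}).
\]

\begin{lemma}
\label{lem:enlarge}
For any $E$, we have $\odd(\Gr(M))\leq\odd(X(M,E))$.
\end{lemma}

\begin{proof}
Let $\CC^*$ act by scaling~$E$. A subspace $P$ preserved by a nontrivial element of $\CC^*$ has the form $P_1\oplus P_2$ with $P_1\subseteq M_k$ and $P_2\subseteq E_N$. Thus the action is free outside the fixed locus. The fixed locus consists of a point $(N,P_1)$ of $\Gr(M)$ together with an arbitrary subspace $P_2\subseteq E_N$. The part where $P_2=0$ is open and closed in it, so Lemma~\ref{lem:localization} applies.
\end{proof}

When one of the two bounds on $P$ is vacuous, we can be more precise. For a vector $\mathbf{d}=(d_i)_{i\neq k}$ and an integer $d$, let $X_{\mathbf{d},d}(M,E)$ be the part of $X(M,E)$ where $\dim N_i=d_i$ and $\dim P=d$. We write $(\mathbf{d},d)$ for the dimension vector extending $\mathbf{d}$ by the value $d$ at~$k$.

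\begin{lemma}
\label{lem:onesided}
If $\alpha=0$ or $\beta=0$, then
\[
\odd(X_{\mathbf{d},d}(M,E))=\sum_j\binom{\rk E}{j}\odd(\Gr_{(\mathbf{d},d-j)}(M)),
\]
provided $E$ has constant rank on the part of $B(M)$ with dimensions~$\mathbf{d}$.
\end{lemma}

\begin{proof}
Let $Y_j$ be the part of the fixed locus in $X_{\mathbf{d},d}(M,E)$ where $\dim P_2=j$. It is a Grassmann bundle over $\Gr_{(\mathbf{d},d-j)}(M)$, so the right hand side equals $\sum_j\odd(Y_j)$ by the Leray--Hirsch theorem. Lemma~\ref{lem:localization} gives one inequality.

Suppose $\beta=0$. The only condition on $P$ is then that $P_1=P\cap M_k$ contain $\alpha(N_\inn)$. Let $P_2$ be the image of $P$ in~$E_N$. The locus $\dim P_2\leq j$ is closed, and the locus $\dim P_2=j$ is a vector bundle over $Y_j$ with fiber $\Hom(P_2,M_k/P_1)$. Lemma~\ref{lem:filtration} gives the other inequality. If $\alpha=0$, we instead let $P_1$ be the image of $P$ in $M_k$, put $P_2=P\cap E_N$, and filter by $\dim P_1$. The fibers are then $\Hom(P_1,E_N/P_2)$.
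\end{proof}

We now isolate the features of mutation that we will use.

\begin{definition}
\label{def:adjacent}
Let $Q'$ be a quiver with the same vertices as $Q$, whose arrows at $k$ are those of $Q$ reversed. Let $M'$ be a representation of $Q'$ with $M'_i=M_i$ for $i\neq k$, so that its arrows at $k$ give maps
\[
\alpha':M_\out\rightarrow M'_k,\qquad\beta':M'_k\rightarrow M_\inn.
\]
We say that $M$ and $M'$ are \emph{adjacent} at $k$ if
\[
\ker\alpha=\im\beta',\qquad\ker\alpha'=\im\beta,\qquad B(M)=B(M').
\]
\end{definition}

The subscripts ``in'' and ``out'' will always refer to~$Q$. Thus a point of $X(M',E)$ is a pair $(N,P')$ with $\alpha'(N_\out)\subseteq P'\subseteq\beta'^{-1}(N_\inn)\oplus E_N$.

\subsection{The comparison}

Let $M$ and $M'$ be adjacent at~$k$. Put $B=B(M)$, $K=\ker\alpha$, and $K'=\ker\alpha'$. We regard vector spaces as trivial bundles on $B$ and define
\begin{equation}
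\label{eqn:Eb}
E=M'_k\oplus N_\inn\oplus K'\oplus(M_\out/N_\out),\qquad b=\dim M_k+\dim K+\dim M_\out.
\end{equation}

\begin{proposition}
\label{prop:comparison}
We have $H^*(X(M,E))\cong H^*(X(M',\CC^b))$. More precisely, fix the dimensions of the~$N_i$. Then the part of $X(M,E)$ where $P$ has codimension $r$ in $M_k\oplus E_N$ has the same cohomology as the part of $X(M',\CC^b)$ where
\[
\dim P'=r+\dim N_\out-\dim K'.
\]
\end{proposition}

\begin{proof}
Choose Hermitian metrics on all vector spaces involved. We write $p_L$ for the orthogonal projection onto a subspace $L$, and a star for the adjoint. Consider the Hermitian bundles
\[
V=M_k\oplus K\oplus N_\out,\qquad V'=M'_k\oplus N_\inn\oplus K',\qquad V''=N_\out^\perp.
\]
We define maps $\lambda$ and $\lambda'$ from $N_\inn\oplus K$ to $V$ and $V'$ by
\[
\lambda(n,u)=(\alpha n,\ p_Kn-u,\ 0),\qquad
\lambda'(n,u)=(\beta'^*p_{N_\inn^\perp}u,\ n-p_{N_\inn}u,\ 0),
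\]
and maps $\mu$ and $\mu'$ from $N_\out\oplus K'$ to $V$ and $V'$ by
\[
\mu(n,u)=(\beta^*p_{N_\out^\perp}u,\ 0,\ n-p_{N_\out}u),\qquad
\mu'(n,u)=(\alpha'n,\ 0,\ p_{K'}n-u).
\]
These are continuous on $B$, since we project only onto subbundles.

Let us compute kernels and images at a point of~$B$. Clearly
\[
\ker\lambda=\{(u,u):u\in N_\inn\cap K\},\qquad\im\lambda=\alpha(N_\inn)\oplus K\oplus0.
\]
For $\lambda'$, put $g=p_{N_\inn^\perp}\beta'$. Since $K=\im\beta'$, any $u\in K$ can be written as $\beta'y$, and the first component of $\lambda'(n,u)$ is then $g^*gy$. It vanishes if and only if $gy=0$, that is, if and only if $u\in N_\inn$. Hence $\ker\lambda'=\ker\lambda$. As $\im g^*g=(\ker g)^\perp$, we also obtain
\[
\im\lambda'=\beta'^{-1}(N_\inn)^\perp\oplus N_\inn\oplus0.
\]
The same computation, using $K'=\im\beta$, shows that $\ker\mu=\ker\mu'$ and
\[
\im\mu=\beta^{-1}(N_\out)^\perp\oplus0\oplus N_\out,\qquad
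\im\mu'=\alpha'(N_\out)\oplus0\oplus K'.
\]
Since $B=B(M)=B(M')$, we have $\beta\alpha(N_\inn)\subseteq N_\out$ and $\beta'\alpha'(N_\out)\subseteq N_\inn$. Therefore $(\lambda,\mu)$ and $(\lambda',\mu')$ are orthogonal pairs, and Proposition~\ref{prop:rotation} applies in $U=V\oplus V'\oplus V''$.

It remains to identify the two spaces in that proposition. A subspace of $U$ containing $\im\lambda$ and orthogonal to $\im\mu$ has the form $K\oplus P$, where $P\subseteq M_k\oplus V'\oplus V''$ and
\[
\alpha(N_\inn)\subseteq P\subseteq\beta^{-1}(N_\out)\oplus V'\oplus V''.
\]
As topological bundles, $V'\oplus V''\cong E$. Thus $G_d(\lambda,\mu;U)$ is homeomorphic to the part of $X(M,E)$ where $P$ has codimension
\[
r=\rk U-d-\dim N_\out.
\]
On the other hand, a subspace of $U$ contains $\im\lambda'$ and is orthogonal to $\im\mu'$ exactly when its orthogonal complement has the form $K'\oplus P'$, where $P'\subseteq M'_k\oplus V\oplus V''$ and
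\[
\alpha'(N_\out)\subseteq P'\subseteq\beta'^{-1}(N_\inn)\oplus V\oplus V''.
\]
The bundle $V\oplus V''=M_k\oplus K\oplus M_\out$ is trivial of rank~$b$. Thus $G_d(\lambda',\mu';U)$ is homeomorphic to the part of $X(M',\CC^b)$ where $\dim P'=\rk U-d-\dim K'$. Eliminating $d$ gives the stated relation.
\end{proof}

Together with Lemma~\ref{lem:enlarge}, this proves the following.

\begin{theorem}
\label{thm:adjacent}
If $M$ and $M'$ are adjacent at $k$ and $b$ is given by~\eqref{eqn:Eb}, then
\[
\odd(\Gr(M))\leq\odd(\Gr(M'\oplus S_k^{\oplus b})).
\]
\end{theorem}

\subsection{Quivers with potential}

We recall the facts that we need from~\cite{DWZ1}, Sections~4, 5, and~10. Let $(Q,W)$ be a quiver with potential without loops or 2-cycles. Its \emph{premutation} $(\widetilde{Q},\widetilde{W})$ at $k$ has the quiver obtained by adding an arrow $[ba]$ for each path $ba$ of length two through $k$ and then reversing the arrows at~$k$. The \emph{mutation} $(Q',W')$ is the reduced part of the premutation. There is an isomorphism
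\begin{equation}
\label{eqn:reduction}
J(Q',W')\cong J(\widetilde{Q},\widetilde{W})
\end{equation}
which preserves the idempotents of the vertices. Mutating twice at $k$ returns $(Q,W)$ up to right-equivalence, and so gives an isomorphic Jacobian algebra.

A finite-dimensional $J(Q,W)$-module $M$ is a nilpotent representation of~$Q$. The derivatives of $W$ with respect to the paths $ba$ define a map $\gamma:M_\out\rightarrow M_\inn$. Its components are linear combinations of paths acting on $M$, and it satisfies $\alpha\gamma=0$ and $\gamma\beta=0$. The mutated module $M'$ is defined over $J(\widetilde{Q},\widetilde{W})$ and transported by~\eqref{eqn:reduction}. It agrees with $M$ away from $k$, the arrow $[ba]$ acts as $ba$ does on $M$, and
\[
M'_k=\frac{\ker\gamma}{\im\beta}\oplus\im\gamma\oplus\frac{\ker\alpha}{\im\gamma}.
\]
Here we take the decoration to be zero. To define the maps at $k$, one chooses a retraction $\rho:M_\out\rightarrow\ker\gamma$ and a section $\sigma:\ker\alpha/\im\gamma\rightarrow\ker\alpha$, and sets
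\[
\alpha'(y)=(-[\rho y],\,-\gamma y,\,0),\qquad\beta'(y_1,y_2,y_3)=y_2+\sigma y_3.
\]

\begin{lemma}
\label{lem:DWZ}
As a representation of $\widetilde{Q}$, the module $M'$ is adjacent to $M$ at~$k$.
\end{lemma}

\begin{proof}
The formulas give $\ker\alpha'=\im\beta$, $\im\beta'=\ker\alpha$, and $\beta'\alpha'=-\gamma$. A collection $N$ is preserved by the arrows of $\widetilde{Q}$ not incident to $k$ if and only if it lies in $B(M)$. Such a collection is preserved by every path of $Q$ whose endpoints differ from $k$, and hence $\gamma(N_\out)\subseteq N_\inn$. The remaining condition defining $B(M')$ is thus automatic, and $B(M')=B(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intromutation}]
Transporting a module by~\eqref{eqn:reduction} changes neither its submodules nor their dimension vectors, and it preserves~$S_k$. The inequality therefore follows from Lemma~\ref{lem:DWZ} and Theorem~\ref{thm:adjacent}. It shows that $J(Q,W)$ is even if $J(Q',W')$ is even. The converse follows by mutating at $k$ again.
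\end{proof}

\subsection{Reflection at a sink}

Suppose that $k$ is a sink of $Q$, and let $Q'$ be obtained by reversing the arrows at~$k$. The reflection functor of~\cite{BGP} sends $M$ to the representation $M'$ of $Q'$ with $M'_k=\ker\alpha$ and with $\beta'$ the inclusion. Here $M_\out=0$, and $M$ and $M'$ are adjacent. In this case our comparison gives an equality.

Fix $\mathbf{d}=(d_i)_{i\neq k}$, put $m=\dim M_k$ and $n=\sum_{t(a)=k}d_{s(a)}$, and define
\[
f(z)=\sum_r\odd(\Gr_{(\mathbf{d},m-r)}(M))z^r,\qquad
f'(z)=\sum_r\odd(\Gr_{(\mathbf{d},r)}(M'))z^r.
\]

\begin{proposition}
\label{prop:sink}
We have $(1+z)^nf(z)=(1+z)^mf'(z)$. In particular, $\odd(\Gr(M))=0$ if and only if $\odd(\Gr(M'))=0$.
\end{proposition}

\begin{proof}
The quantities in~\eqref{eqn:Eb} are $\rk E=\dim K+n$ and $b=\dim K+m$. Since $N_\out=K'=0$, Proposition~\ref{prop:comparison} matches codimension $r$ in $X(M,E)$ with dimension $r$ in $X(M',\CC^b)$. We have $\beta=0$ and $\alpha'=0$, so Lemma~\ref{lem:onesided} applies to both spaces. It expresses the dimensions of their odd cohomology as the coefficients of $z^r$ in $(1+z)^{\dim K+n}f(z)$ and $(1+z)^{\dim K+m}f'(z)$, respectively.
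\end{proof}

\section{Cluster-tilted algebras}
\label{sec:tilted}

\subsection{Oriented cycles}

The following result is known (see~\cite{Putz}). We include a short proof by the method of De Concini, Lusztig, and Procesi~\cite{DLP}.

\begin{lemma}
\label{lem:cycle}
Let $M$ be a nilpotent representation of an oriented cycle with $p\geq1$ vertices. Then $\Gr(M)$ is even.
\end{lemma}

\begin{proof}
We view $M$ as a $\ZZ/p\ZZ$-graded vector space with a nilpotent operator $x$ of degree one, and we choose a homogeneous Jordan basis. Number the Jordan chains $1,\dots,D$. If $v$ belongs to the $i$th chain and $x^jv$ is the last nonzero vector of this chain, we give $v$ the \emph{weight} $i-jD$. The weights of the basis vectors are distinct and at most $D$, and $x$ raises weights by~$D$.

Let $H$ be the group of graded automorphisms of $M$ which do not lower weights. It is a Borel subgroup of the group of all graded automorphisms. It acts by conjugation on the space $R$ of degree one operators which raise weights by at least~$D$. We claim that the orbit of $x$ is open in~$R$.

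Let $y\in R$ be homogeneous of weight $D+n$, where $n\geq0$. Define an operator $g$ of degree zero and weight $n$ by putting $g(v)=0$ for the first vector of each chain and
\[
g(xv)=xg(v)-y(v)
\]
whenever $v$ is a basis vector with $xv\neq0$. If $v$ is the last vector of a chain, this equation holds as well, since the terms on the right have weight greater than $D$ and therefore vanish. Thus $y=xg-gx$. The tangent map of the action at $x$ is therefore surjective, which proves the claim.

Let $O$ be an $H$-orbit, that is, a Schubert cell, in the variety of graded subspaces of~$M$. The variety
\[
\{(N,y)\in O\times R:yN\subseteq N\}
\]
is a vector bundle over $O$, and its projection to $R$ is $H$-equivariant. By generic smoothness and the claim, the fiber $O\cap\Gr(M)$ over $x$ is smooth. The weights define an action of $\CC^*$ which preserves this closed subvariety of $O$ and contracts $O$ to a point. By~\cite{BB}, the variety $O\cap\Gr(M)$ is then empty or an affine space. The lemma follows from Lemma~\ref{lem:filtration}.
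\end{proof}

\subsection{Dynkin and affine quivers}

We will use some classical facts from~\cite{BGP,DR}. Let $Q$ be an acyclic quiver of Dynkin or affine type. Reflecting once at every vertex, each time at a sink, defines the Coxeter functor. A sufficiently high power of this functor kills any given preprojective representation. In Dynkin type every representation is preprojective. In affine type we have the following.
\begin{enumerate}
\item Let $\delta$ be the minimal positive imaginary root, and define the \emph{defect} by $\partial(\mathbf{e})=\langle\delta,\mathbf{e}\rangle$, using the Euler form. An indecomposable representation is preprojective, regular, or preinjective according as its defect is negative, zero, or positive. A subrepresentation of a regular representation has no preinjective summand.
\item Reflection at a sink $k$ kills $S_k$ and preserves the defect of every other indecomposable. On the dimension vectors of regular representations it acts by the simple reflection~$s_k$. The defect $\partial'$ of the reflected quiver satisfies $\partial'\circ s_k=\partial$.
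\item If $\Phi$ is the Coxeter transformation, there are an integer $h\geq1$ and a constant $\kappa\neq0$ such that $\Phi^h(\mathbf{e})=\mathbf{e}+\kappa\,\partial(\mathbf{e})\delta$ for all~$\mathbf{e}$.
\item The regular representations form an exact abelian subcategory. It is a direct sum of \emph{tubes}, each equivalent to the category of nilpotent representations of an oriented cycle.
\end{enumerate}

\begin{lemma}
\label{lem:defectzero}
If $M$ is regular and $\partial(\mathbf{e})=0$, then $\Gr_{\mathbf{e}}(M)$ is even.
\end{lemma}

\begin{proof}
By fact~1, the subrepresentations of $M$ of defect zero are exactly the regular ones. By fact~4, there are a finite product $\Lambda$ of truncated path algebras of oriented cycles, a $\Lambda$-module $M_0$, and an exact $\CC$-linear functor $\Psi$ from $\Lambda$-modules to representations of $Q$, such that $\Psi(M_0)=M$ and $\Psi$ induces a bijection from submodules of $M_0$ to regular subrepresentations of~$M$.

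Being exact, $\Psi$ is the tensor product with a bimodule which is projective over~$\Lambda$. It therefore takes families of submodules to families of subrepresentations and defines a bijective morphism
\[
\Gr(M_0)\longrightarrow\coprod_{\partial(\mathbf{e})=0}\Gr_{\mathbf{e}}(M).
\]
Both sides are compact, so this is a homeomorphism. The left hand side is even by Lemma~\ref{lem:cycle} and the K\"unneth formula.
\end{proof}

\begin{lemma}
\label{lem:regular}
If $M$ is regular, then $\Gr(M)$ is even.
\end{lemma}

\begin{proof}
Let $\Omega(M)$ be the finite set of $\mathbf{e}$ with $\odd(\Gr_{\mathbf{e}}(M))\neq0$. Suppose it is nonempty, and let $\mathbf{e}$ be an element of maximal defect. Let $M'$ be the reflection of $M$ at a sink~$k$. We claim that $s_k(\mathbf{e})$ is an element of maximal defect in $\Omega(M')$.

Consider a line of dimension vectors $(\mathbf{d},*)$. By Proposition~\ref{prop:sink}, it meets $\Omega(M)$ if and only if it meets $\Omega(M')$. In that case, let $d$ be the smallest $k$th coordinate of a point of $\Omega(M)$ on the line, and let $d'$ be the largest $k$th coordinate of a point of $\Omega(M')$ on it. Comparing degrees in Proposition~\ref{prop:sink} gives $n+(m-d)=m+d'$. Hence
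\[
(\mathbf{d},d')=(\mathbf{d},n-d)=s_k(\mathbf{d},d).
\]
The simple $S_k$ is projective for $Q$ and injective for $Q'$. Thus $\partial$ is strictly decreasing and $\partial'$ is strictly increasing in the $k$th coordinate, and $(\mathbf{d},d)$ and $(\mathbf{d},d')$ are the points of maximal defect in $\Omega(M)$ and $\Omega(M')$ on this line. Since $\partial'\circ s_k=\partial$, the claim follows.

Applying the claim repeatedly, we find that for each $j\geq0$ the vector $\Phi^{jh}(\mathbf{e})$ is the dimension vector of a subrepresentation of a representation of dimension $\Phi^{jh}(\underline{\dim}\,M)=\underline{\dim}\,M$. The sequence $\mathbf{e}+j\kappa\,\partial(\mathbf{e})\delta$ is therefore bounded, and so $\partial(\mathbf{e})=0$. This contradicts Lemma~\ref{lem:defectzero}.
\end{proof}

\begin{proposition}
\label{prop:hereditary}
The path algebra of an acyclic Dynkin or affine quiver is even.
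\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sink}, we may replace a representation $M$ by its image under a high power of the Coxeter functor. In Dynkin type this image is zero. In affine type it has no preprojective summand. Taking annihilators identifies its Grassmannians with those of the dual representation of the opposite quiver, which has no preinjective summand. Applying a high power of the Coxeter functor to this dual gives a regular representation, and Lemma~\ref{lem:regular} finishes the proof.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:introtilted}]
We have $A\cong J(Q,W)$, where $(Q,W)$ is obtained from $(\Delta,0)$ by a sequence of mutations~\cite{BIRS}. The quiver with potential $(\Delta,0)$ is rigid, so none of the quivers in this sequence has a 2-cycle (\cite{DWZ1}, Section~8). By Theorem~\ref{thm:intromutation}, the algebra $A$ is even if and only if $\CC\Delta$ is even.

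If $\Delta$ is Dynkin or affine, then $\CC\Delta$ is even by Proposition~\ref{prop:hereditary}. Otherwise $\Delta$ is wild. By Ringel's theorem~\cite{Ringel}, every projective variety is then a quiver Grassmannian of some representation of~$\Delta$. An elliptic curve shows that $\CC\Delta$ is not even.
\end{proof}

\section{Curves on surfaces}
\label{sec:surfaces}

\subsection{Modules associated to multicurves}

Consider a compact, connected, oriented surface with finitely many marked points on its nonempty boundary, at least one on each component. Let $T$ be an ideal triangulation. The vertices of $Q(T)$ are the internal arcs of~$T$. There is one arrow for each corner of a triangle formed by two internal arcs, and it runs counterclockwise around the triangle. The potential $W(T)$ is the sum of the 3-cycles in the triangles all of whose sides are internal. Since there are no punctures, $Q(T)$ has no loops or 2-cycles, and every internal arc can be flipped.

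Let $c$ be a finite union of disjoint, noncontractible, simple closed curves. We put $c$ in normal position, so that it meets each triangle in segments joining two different sides. Such a segment \emph{cuts} the corner between these sides.

\begin{definition}
Let $\mathcal{L}$ be a local system of finite-dimensional complex vector spaces on~$c$. The representation $M_T(c,\mathcal{L})$ of $Q(T)$ assigns to an arc $i$ the direct sum of the fibers of $\mathcal{L}$ at the points of $c\cap i$. An arrow acts by parallel transport along the segments which cut the corresponding corner, and by zero on the other fibers.
\end{definition}

This representation is a direct sum of band modules. We call $|c\cap i|$ the \emph{weight} of the arc $i$, and we say that $c$ is \emph{two-cornered} if it cuts at most two corners of each triangle.

\subsection{Reduction by flips}

\begin{lemma}
\label{lem:flip}
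Suppose $c$ is nonempty and two-cornered with respect to~$T$. Let $k$ be an arc of maximal weight, and let $T'$ be obtained by flipping~$k$. Then $c$ is two-cornered with respect to $T'$, and there is a local system $\mathcal{L}'$ on $c$ such that $\Gr(M_T(c,\mathcal{L}))$ is even whenever $\Gr(M_{T'}(c,\mathcal{L}'))$ is even. The new arc has smaller weight than $k$ unless all strands of $c$ in the quadrilateral around $k$ join the same pair of opposite sides.
\end{lemma}

\begin{proof}
In a triangle adjacent to $k$, let $z$ be the number of segments cutting the corner opposite to $k$, and let $x$ and $y$ be the numbers for the other corners. The sides have weights $x+y$, $x+z$, and $y+z$, so maximality gives $z\leq\min(x,y)$. Since one of the three numbers vanishes, we have $z=0$. Thus every strand in the quadrilateral crosses~$k$.

Label the triangles adjacent to $k$ by their sides as $(i_1,k,j_1)$ and $(i_2,k,j_2)$, in counterclockwise order, so that the arrows are $i_s\rightarrow k\rightarrow j_s$. A side on the boundary has weight zero, and we attach the zero vector space to it. Two sides of the quadrilateral may be the same arc of $T$; this causes no difficulty, since $M_\inn$ and $M_\out$ are sums over arrows. The pairs $i_1,i_2$ and $j_1,j_2$ are the pairs of opposite sides, and each strand is of one of the types
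\[
i_1i_2,\qquad j_1j_2,\qquad i_1j_2,\qquad i_2j_1.
\]
The first two types cannot both occur, because strands do not cross. Reversing the orientation of the surface and dualizing $\mathcal{L}$ replaces the module by its dual and exchanges these two types. We may therefore assume that there are no strands of type~$j_1j_2$.

After the flip, only the strands of type $i_1i_2$ cross the new arc, which we again call~$k$. This gives the statement about weights. The corners between $k$ and $j_1$, $j_2$ are not cut, so $c$ is still two-cornered.

Let $M=M_T(c,\mathcal{L})$, and let $Z\subseteq M_k$ be the sum of the fibers on strands of type~$i_1i_2$. Then $\beta$ is surjective, and
\[
\ker\alpha=\{(v,-v):v\in Z\}\subseteq M_{i_1}\oplus M_{i_2},
\]
where fibers are identified by parallel transport. Let $\mathcal{L}'$ be obtained from $\mathcal{L}$ by changing the sign of the transport along the segments joining the new arc $k$ to $i_2$, and put $M'=M_{T'}(c,\mathcal{L}')$. Then $M'_k=Z$, $\im\beta'=\ker\alpha$, and $\alpha'=0$, so that $\ker\alpha'=M_\out=\im\beta$.

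The arrows $j_s\rightarrow i_s$, which disappear in the flip, act by zero on~$M$. The new arrows $i_1\rightarrow j_2$ and $i_2\rightarrow j_1$ act on $M'$ by the corresponding components of $\beta\alpha$, and the other two components of $\beta\alpha$ vanish. Hence $B(M)=B(M')$, and $M$ and $M'$ are adjacent. By Theorem~\ref{thm:adjacent}, and by Lemma~\ref{lem:onesided} applied to $M'$, we obtain
\[
\odd(\Gr(M))\leq\odd(\Gr(M'\oplus S_k^{\oplus b}))=2^b\odd(\Gr(M')).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introsurfaces}]
Any two triangulations are connected by flips~\cite{FST}, and a flip induces a mutation of the quiver with potential~\cite{Labardini}. Independence of $T$ therefore follows from Theorem~\ref{thm:intromutation}. A disk has a triangulation whose quiver is of type $A$, and an annulus has one whose quiver is acyclic of type~$\widetilde{A}$. Thus part~1 follows from Proposition~\ref{prop:hereditary}.

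We prove part~2, for all $T$, $c$, and $\mathcal{L}$, by induction on the sum of the weights of the arcs. If $c$ is empty, there is nothing to prove. If flipping some arc of maximal weight lowers its weight, we apply Lemma~\ref{lem:flip} and the inductive hypothesis.

Otherwise, at every arc of maximal weight, all strands join the same pair of opposite sides of the surrounding quadrilateral, and these sides again have maximal weight. Hence exactly two of the arrows at such an arc belong to corners cut by~$c$. They are both incoming or both outgoing, and they connect it to arcs of maximal weight. These arcs and arrows form a disjoint union of quivers of type $\widetilde{A}$ with alternating orientation.

Let $c_1$ be the union of the components of $c$ which meet an arc of maximal weight, and let $c_2$ be the union of the remaining components. The curves in $c_1$ meet only arcs of maximal weight, so the two associated modules have disjoint supports. It follows that
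\[
\Gr(M_T(c,\mathcal{L}))\cong\Gr(M_T(c_1,\mathcal{L}|_{c_1}))\times\Gr(M_T(c_2,\mathcal{L}|_{c_2})).
\]
The first factor is even by Proposition~\ref{prop:hereditary}, and the second is even by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCP} I.~Assem, T.~Br\"ustle, G.~Charbonneau-Jodoin, and P.-G.~Plamondon, Gentle algebras arising from surface triangulations, \emph{Algebra Number Theory} 4 (2010).

\bibitem{ABS} I.~Assem, T.~Br\"ustle, and R.~Schiffler, Cluster-tilted algebras as trivial extensions, \emph{Bull. Lond. Math. Soc.} 40 (2008).

\bibitem{BGP} I.N.~Bernstein, I.M.~Gelfand, and V.A.~Ponomarev, Coxeter functors and Gabriel's theorem, \emph{Russian Math. Surveys} 28 (1973).

\bibitem{BB} A.~Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups, \emph{Ann. of Math.} 98 (1973).

\bibitem{BIRS} A.B.~Buan, O.~Iyama, I.~Reiten, and D.~Smith, Mutation of cluster-tilting objects and potentials, \emph{Amer. J. Math.} 133 (2011).

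\bibitem{BMR} A.B.~Buan, B.R.~Marsh, and I.~Reiten, Cluster-tilted algebras, \emph{Trans. Amer. Math. Soc.} 359 (2007).

\bibitem{CC} P.~Caldero and F.~Chapoton, Cluster algebras as Hall algebras of quiver representations, \emph{Comment. Math. Helv.} 81 (2006).

\bibitem{CE} G.~Cerulli Irelli and F.~Esposito, Geometry of quiver Grassmannians of Kronecker type and applications to cluster algebras, \emph{Algebra Number Theory} 5 (2011).

\bibitem{CEFR} G.~Cerulli Irelli, F.~Esposito, H.~Franzen, and M.~Reineke, Cell decompositions and algebraicity of cohomology for quiver Grassmannians, \emph{Adv. Math.} 379 (2021).

\bibitem{DLP} C.~De Concini, G.~Lusztig, and C.~Procesi, Homology of the zero-set of a nilpotent vector field on a flag manifold, \emph{J. Amer. Math. Soc.} 1 (1988).

\bibitem{DWZ1} H.~Derksen, J.~Weyman, and A.~Zelevinsky, Quivers with potentials and their representations I: Mutations, \emph{Selecta Math.} 14 (2008).

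\bibitem{DWZ2} H.~Derksen, J.~Weyman, and A.~Zelevinsky, Quivers with potentials and their representations II: Applications to cluster algebras, \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{DR} V.~Dlab and C.M.~Ringel, Indecomposable representations of graphs and algebras, \emph{Mem. Amer. Math. Soc.} 173 (1976).

\bibitem{FST} S.~Fomin, M.~Shapiro, and D.~Thurston, Cluster algebras and triangulated surfaces. Part~I: Cluster complexes, \emph{Acta Math.} 201 (2008).

\bibitem{Jiang} Q.~Jiang, On the Chow theory of Quot schemes of locally free quotients, preprint (2020).

\bibitem{Labardini} D.~Labardini-Fragoso, Quivers with potentials associated to triangulated surfaces, \emph{Proc. Lond. Math. Soc.} 98 (2009).

\bibitem{LW} O.~Lorscheid and T.~Weist, Quiver Grassmannians of extended Dynkin type $D$. Part~1: Schubert systems and decompositions into affine spaces, \emph{Mem. Amer. Math. Soc.} 261 (2019).

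\bibitem{Putz} A.~P\"utz, Degenerate affine flag varieties and quiver Grassmannians, \emph{Algebr. Represent. Theory} 25 (2022).

\bibitem{Reineke} M.~Reineke, Every projective variety is a quiver Grassmannian, \emph{Algebr. Represent. Theory} 16 (2013).

\bibitem{Ringel} C.M.~Ringel, Quiver Grassmannians for wild acyclic quivers, \emph{Proc. Amer. Math. Soc.} 146 (2018).

\end{thebibliography}

\end{document}
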